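\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\mathrm d}
\newcommand{\q}{\mathbf q}
\newcommand{\kk}{\mathbf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\dn}{{\downarrow}}
\newcommand{\eps}{\varepsilon}

\title[Second-Order Asymptotics for the Smith Set]{Second-Order Asymptotics for the Cardinality\\ of the Smith Set Under Impartial Culture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $m=2\ell-1\ge3$ voters rank $n$ alternatives independently and uniformly at random, with $m$ fixed. Berchenko and Liu found the probability that the Smith set has cardinality $s$ up to a factor $\exp(O(n^{m/(m+1)}))$, for $s\ge n/\sqrt{\ln n}$. We treat every $s$ and identify the correction to their formula. If $t=\min\{s,n-s\}\to\infty$, the logarithm of the correction is $(\kappa+o(1))(\ln t)^d$, where $\kappa>0$ and the integer $d\le\ell-1$ depend only on $\ell$ and on the radius of an extremal Hamming ball. For three voters the correction is $t^{9/2+o(1)}$. For bounded $t$ we give an asymptotic equivalent of the probability. We also find the leading constant in the probability that the Smith set omits some alternative.
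\end{abstract}

\maketitle

\section{Introduction}
An odd number of voters who rank $n$ alternatives determine a \emph{majority tournament}, in which $i$ beats $k$ when most voters place $i$ above $k$. This tournament may have no \emph{Condorcet winner}, that is, no alternative that beats all the others. A classical substitute is the following.

\begin{definition}
A nonempty set of alternatives is \emph{dominating} if each member beats each nonmember. The \emph{Smith set} is the smallest dominating set.
\end{definition}

A dominating set is the Smith set exactly when it induces a strongly connected tournament. By Camion's theorem, for $n\ge3$ the Smith set contains every alternative exactly when the majority tournament has a Hamiltonian cycle.

\subsection{The Voting Model and Earlier Work}
Under \emph{impartial culture}, the $m=2\ell-1\ge3$ rankings are independent and uniform. We fix $\ell$, write $S_{m,n}$ for the Smith set, and put
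\[
\beta=\frac{\ell-1}{\ell},\qquad \alpha=\frac sn,\qquad s'=n-s,\qquad t=\min\{s,s'\}.
\]
Following work of Garman and Kamien~\cite{GK} and May~\cite{May}, Sauermann~\cite{Sau} proved that a Condorcet winner exists with probability $(c_\ell+o(1))n^{-\beta}$. Here $c_\ell=\int_{[0,\infty)^m}e^{-\sigma_\ell(x)}\d x$, and $\sigma_\ell$ is the elementary symmetric polynomial of degree $\ell$.

Larger Smith sets were studied by Berchenko and Liu~\cite{BL}, who settled conjectures from~\cite{Liu}. For $0\le r\le\ell-1$, let
\[
F_r(q)=\P\bigl(\operatorname{Bin}(m,1-q)\le r\bigr),\qquad G_r(q)=\P\bigl(\operatorname{Bin}(m,1-q)\ge r+\ell\bigr),
\]
\[
\zeta_r(\alpha)=\max_{0\le q\le1}F_r(q)^\alpha G_r(q)^{1-\alpha},\qquad \zeta(\alpha)=\max_r\zeta_r(\alpha).
\]
Using Harper's isoperimetric theorem~\cite{Har}, they proved that
\begin{equation}\label{eq:old}
\P(|S_{m,n}|=s)=\binom ns\zeta(\alpha)^n\exp\bigl(O(n^{m/(m+1)})\bigr)\qquad\Bigl(\frac n{\sqrt{\ln n}}\le s\le n-1\Bigr).
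\end{equation}
They also showed that the probability is $\Theta(n^{-\beta s})$ for fixed $s\ge3$, and that $\P(|S_{m,n}|<n)=\Theta(n^{-\beta})$. For unbounded $s$ below $n/\sqrt{\ln n}$ they gave only upper bounds. When $n-s$ is small, the error in~\eqref{eq:old} exceeds the main term.

\subsection{Main Results}
For a finite set $X\subset[0,\infty)^m$, let $\dn X$ be the set of points of the orthant lying coordinatewise below some point of $X$. Let $\pi_M$ be the projection onto the coordinates in $M$, and let $\mu$ be Lebesgue measure. For $1\le d\le\ell-1$, define
\begin{align*}
\Sigma_d(X)&=\binom{d+\ell-1}{d}\binom{m-d-1}{\ell-1}^{-1}\sum_{\substack{[d+1]\subseteq M\subseteq[m]\\|M|=\ell}}\mu(\pi_M\dn X),\\
Z_d(W,\theta)&=\sum_{k\ge0}\frac{W^k}{k!}\int_{([0,1]^m)^k}e^{-\theta W\Sigma_d(\{x_1,\dots,x_k\})}\,\d x_1\cdots\d x_k .
\end{align*}
Lemma~\ref{lem:free} shows that $f_d=\lim_{W\to\infty}(\ln W)^{-d}\ln Z_d(W,1)$ exists and is positive and finite. Set
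\[
d_r=\max\{r,\ell-1-r\},\qquad
\kappa_r=\bigl(1+\one_{\{2r=\ell-1\}}\bigr)\binom m{d_r+1}f_{d_r}+\frac m2\,\one_{\{d_r=1\}}.
\]
These constants do not depend on $s$ or $n$.

\begin{theorem}\label{thm:main}
As $t=\min\{s,n-s\}\to\infty$, uniformly in $n$ and $s$,
\[
\P(|S_{m,n}|=s)=\binom ns\max_{0\le r\le\ell-1}\Bigl\{\zeta_r(s/n)^n\exp\bigl((\kappa_r+o(1))(\ln t)^{d_r}\bigr)\Bigr\}.
\]
\end{theorem}

No relation between $t$ and $n$ is assumed. In particular, we obtain the optimal uniform error term in~\eqref{eq:old}.

\begin{corollary}\label{cor:main}
Write $\P(|S_{m,n}|=s)=\binom ns\zeta(s/n)^ne^{\Delta}$, and let $t\to\infty$. Then $0<\Delta=O((\ln t)^{\ell-1})$. If $t=o(n)$, then $\Delta\sim\kappa_0(\ln t)^{\ell-1}$. For three voters, throughout the range,
\[
\P(|S_{3,n}|=s)=\binom ns\zeta(s/n)^n\,t^{9/2+o(1)}.
\]
\end{corollary}

The remaining cardinalities are easier. Let $\Sigma(X)=\sum_{|M|=\ell}\mu(\pi_M\dn X)$ and
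\[
b_t=\frac1{t!}\int_{([0,\infty)^m)^t}e^{-\Sigma(\{x_1,\dots,x_t\})}\,\d x_1\cdots\d x_t .
\]
Let $a_t$ be the same expression with the integral restricted to $t$-tuples whose coordinatewise majority tournament is strongly connected. Thus $a_1=b_1=c_\ell$ and $a_2=0$.

\begin{theorem}\label{thm:fixed}
For fixed $t\ge1$ and $n\to\infty$,
\[
\P(|S_{m,n}|=t)=(a_t+o(1))n^{-\beta t},\qquad \P(|S_{m,n}|=n-t)=(b_t+o(1))n^{-\beta t}.
\]
Moreover, the majority tournament is Hamiltonian with probability $1-(2c_\ell+o(1))n^{-\beta}$.
\end{theorem}

Theorem~\ref{thm:main} determines the logarithm of the probability up to $o((\ln t)^{d_r})$. It does not give the probability up to a factor $1+o(1)$, and we evaluate $f_d$ in closed form only for three voters.

The proof shows that the alternatives of a dominating set, viewed as points in a cube, essentially fill a Hamming ball. Points outside the ball, which we call defects, cost more than they gain by a constant factor. They therefore occur only near the corners of the ball, and their number grows like that of the maxima of a random sample~\cite{BDHT}.

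Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds in Theorem~\ref{thm:main}. Section~\ref{sec:fixed} proves Theorem~\ref{thm:fixed}. The lemmas are proved in Section~\ref{sec:lemmas}.

\subsection{Notation}\label{sec:notation}
As in~\cite{Sau,BL}, give the alternatives independent uniform score vectors in $[0,1]^m$. A point $u$ \emph{beats} $v$ if $u_j<v_j$ for at least $\ell$ indices $j$. Let $A$ be the set of score vectors of $[s]$, let $B$ be the set of the others, and let $\mathcal D_s$ be the event that $[s]$ is dominating. Then
\[
\P(|S_{m,n}|=s)=\binom ns\P(\mathcal D_s\cap\{A\text{ is strongly connected}\}).
\]
We put $r'=\ell-1-r$ and $p=1-q$. \emph{Reflection} is the map $x\mapsto\one-x$, combined with the exchange of $(A,s,r,q)$ and $(B,s',r',p)$. It preserves $\mathcal D_s$. We use three elementary facts.

First, let $\Pi_i(x)$ be the product of the $i$ largest coordinates of $x$, with $\Pi_0=1$. For $1\le i<k$, the integral of $e^{-\sigma_i}$ over $[0,\infty)^k$ is finite~\cite[Lemma~3]{Sau}. By homogeneity,
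\begin{equation}\label{eq:vol}
\mu\{x\in[0,\infty)^k:\Pi_i(x)\le y\}=v_{k,i}\,y^{k/i},\qquad v_{k,i}<\infty.
\end{equation}

Second, we use \emph{grid approximation}. Let $\Omega\subseteq[0,\infty)^k$ have finite measure, and let $\delta>0$. There are finitely many pairs $D^-\subseteq D^+\subseteq\Omega$ with $\mu(D^+\setminus D^-)\le\delta$ such that every down-set $D$ satisfies $D^-\subseteq D\cap\Omega\subseteq D^+$ for one of them, with no maximal point of $D$ in $D^-$. To see this, set aside the part of $\Omega$ outside a large cube and subdivide the cube finely. On each diagonal line of cells, at most one cell meets $D$ while its successor does not. In particular, any sequence of down-sets in $\Omega$ has a subsequence converging in measure and almost everywhere.

Third, for a function $h$ of finite subsets of $\Gamma$, write
\[
\int_\Gamma h(X)\,\d_WX=\sum_{k\ge0}\frac{W^k}{k!}\int_{\Gamma^k}h(\{x_1,\dots,x_k\})\,\d x_1\cdots\d x_k .
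\]
This measure has total mass $e^{W\mu(\Gamma)}$ and factorizes over disjoint regions. If $h\ge0$ depends only on $\dn X$, integrating out the nonmaximal points gives
\begin{equation}\label{eq:anti}
\int_\Gamma h(X)\,\d_WX=\int_{\text{antichains in }\Gamma}h(X)\,e^{W\mu(\Gamma\cap\dn X)}\,\d_WX .
\end{equation}

It suffices to prove Theorem~\ref{thm:main} along an arbitrary sequence with $t\to\infty$ and $\alpha\to\alpha_*\in[0,1]$. We fix such a sequence, except in Section~\ref{sec:fixed}, and assert inequalities only for large $n$. The positive constants $c,C$, and those implicit in $O$ and $\asymp$, may depend on $\ell$ and $\alpha_*$. Any further dependence is shown by a subscript. We abbreviate $\zeta_r(\alpha)$ and $\zeta(\alpha)$ to $\zeta_r$ and $\zeta$.

\section{The Upper Bound}\label{sec:upper}

\subsection{Extremal Pairs and Defects}
A down-set $U$ and an up-set $V$ in $[0,1]^k$ form an \emph{admissible pair} if any $u\in U$ and $v\in V$ differ in at least $\ell$ coordinates. Replacing $u$ by $\min\{u,v\}$ shows that $u$ then beats $v$.

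Given thresholds $\q\in(0,1)^k$, call a coordinate $x_j$ \emph{high} if $x_j\ge q_j$, and \emph{low} otherwise. Let $U_\q$ be the set of points with at most $r$ high coordinates, and $V_\q$ the set of points with at least $r+\ell$. This pair is admissible. We call it a \emph{ball pair} if $0\le r\le k-\ell$ and all the $q_j$ are equal.

Harper's theorem~\cite{Har} gives the maximum value in the next lemma. We also need the cases of equality.

\begin{lemma}\label{lem:extremal}
Let $k\ge\ell\ge2$ and $0<\alpha<1$. The maximum of $\mu(U)^\alpha\mu(V)^{1-\alpha}$ over admissible pairs in $[0,1]^k$ is attained, and every maximizer is a ball pair up to null sets.
\end{lemma}

If $0<\alpha_*<1$, call $r$ \emph{active} when $\zeta_r(\alpha_*)=\zeta(\alpha_*)$. If $\alpha_*=0$, only $r=0$ is active, and if $\alpha_*=1$, only $r=\ell-1$ is active. For an active $r$, let $q$ attain $\zeta_r(\alpha)$, and let $(U_0,V_0)$ be the corresponding ball pair in $[0,1]^m$. From now on, high and low refer to this $q$. Put
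\[
w=\min\{p,q\},\qquad\lambda=s/\mu(U_0),\qquad\lambda'=s'/\mu(V_0).
\]
Let $\Phi$ and $\Phi'$ be the sets of points of $[0,1]^{m-1}$ with exactly $r$ and exactly $r+\ell-1$ high coordinates, respectively. They are the faces of $U_0$ and $V_0$ in any one direction.

\begin{lemma}\label{lem:param}
If $r$ is not active, then $\zeta_r^n\le\zeta^ne^{-ct}$. If $r$ is active, then $q$ is unique. It converges to a point of $(0,1)$ if $0<\alpha_*<1$, and $q^\ell\sim\alpha/\binom{m-1}{\ell-1}$ if $\alpha_*=0$. In all cases $\mu(U_0)\asymp q^m$, and $w\asymp p$ if $r\ge1$. Furthermore,
\begin{gather}
\frac{\lambda'p^{\ell-1}}{\lambda q^{\ell-1}}=\binom{r+\ell-1}{r}\binom{m-r-1}{\ell-1}^{-1},\label{eq:balance}\\
\lambda w^{r+1}q^{m-r-1}\asymp t,\qquad\lambda\mu(\Phi)=\lambda'\mu(\Phi')\asymp t/w,\label{eq:scale}
\end{gather}
and, for $|\q-q\one|\le cw$,
\begin{equation}\label{eq:gauss}
n\ln\zeta_r-\ln\bigl(\mu(U_\q)^s\mu(V_\q)^{s'}\bigr)\asymp t\,|\q-q\one|^2/w^2 .
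\end{equation}
\end{lemma}

\begin{lemma}\label{lem:local}
For each $\eps>0$ there is $\delta>0$ such that the following holds on $\mathcal D_s$, outside an event of probability at most $\zeta^ne^{-\delta t}$. There are an active $r$ and an admissible pair $(U,V)$ with $A\subseteq U$, $B\subseteq V$ and
\[
\lambda\mu(U_0\setminus U)+\lambda'\mu(V_0\setminus V)\le\eps t .
\]
\end{lemma}

For a finite set $X$ disjoint from $U_0$, let $K(X)$ be the set of $v\in V_0$ that some point of $X$ fails to beat. Call $X$ \emph{$\eps$-tame} if
\begin{itemize}
\item[(T1)] $\lambda'\mu(K(X))\le\eps t$, and
\item[(T2)] for all $j$ and all $x\ge q+2w/t$, the section of $\dn X$ at $x_j=x$ covers at most two thirds of $\Phi$.
\end{itemize}
Subsets of tame sets are tame. The total weight of tame defects is
\[
\Xi=\int_{X\ \eps\text{-tame}}e^{-(1-\eps)\lambda'\mu(K(X))}\,\d_{(1+\eps)\lambda}X .
\]
For sets $Y$ disjoint from $V_0$, define $K'(Y)\subseteq U_0$, tameness and $\Xi'$ by reflection.

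\begin{lemma}\label{lem:free}
For $1\le d\le\ell-1$ and $\theta>1/2$, the limit $f_d(\theta)=\lim_{W\to\infty}(\ln W)^{-d}\ln Z_d(W,\theta)$ exists, and it is positive, finite and continuous in $\theta$. If $m=3$, then $f_1=f_1(1)=1$.

For each $\eta>0$ there is $\tau>0$ such that, for large $W$, at least $\exp((f_d-\eta)(\ln W)^d)$ of $Z_d(W,1)$ comes from \emph{regular} sets $X$, meaning those with
\[
X\subset(0,\tau)^{d+1}\times[\tau,1-\tau]^{m-d-1},\qquad|X|+W\Sigma_d(X)\le C_\eta(\ln W)^d .
\]
\end{lemma}

\begin{lemma}\label{lem:defects}
Let $r$ be active, let $\eta>0$, and let $\eps$ be sufficiently small in terms of $\eta$. If $r=0$, then $\Xi=O(1)$. If $r\ge1$, then $\ln\Xi\le\bigl(\binom m{r+1}f_r+\eta\bigr)(\ln t)^r$.
\end{lemma}

\subsection{Proof of the Upper Bound in Theorem~\ref{thm:main}}
Fix $\eta>0$ and take $\eps$ from Lemma~\ref{lem:defects} and its reflection. Choose $\eps_1$ small in terms of $\eps$, and $\eps_2$ small in terms of $\eps_1$. Apply Lemma~\ref{lem:local} with $\eps_2$ to obtain $r$ and $(U,V)$.

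We first choose thresholds adapted to the sample. Let $\varphi_j(x)$ be the proportion of $\Phi$ covered by the section of $U$ at $x_j=x$. Define $\varphi_j'(x)$ in the same way from $\Phi'$ and $V$. The first function is nonincreasing and the second is nondecreasing. Take a uniform point of $\Phi$, choose $\ell-1$ of its low coordinates at random, and resample them in $[q,1]$. The result is a uniform point of $\Phi'$, so admissibility gives $\varphi_j+\varphi_j'\le1$.

By~\eqref{eq:scale} and the choice of $\eps_2$, both $\varphi_j(q-\eps_1w/2)$ and $\varphi'_j(q+\eps_1w/2)$ exceed $1/2$. Hence there is $\q\in q\one+(w/t)\mathbb Z^m$ such that, for every $j$,
\begin{equation}\label{eq:median}
|q_j-q|\le\eps_1w,\qquad\varphi_j(q_j)\le\tfrac12,\qquad\varphi_j'(q_j-w/t)\le\tfrac12 .
\end{equation}

Let $\psi=\psi_\q$ act on coordinate $j$ by the increasing bijection of $[0,1]$ that sends $q_j$ to $q$ and is linear on either side of $q_j$. Its slopes are $1+O(\eps_1)$. It preserves all comparisons and maps $(U_\q,V_\q)$ to $(U_0,V_0)$. Put
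\[
X=\psi(A)\setminus U_0,\qquad Y=\psi(B)\setminus V_0 .
\]
Since $K(X)\subseteq\psi(V_\q\setminus V)$, we have $\lambda'\mu(K(X))\le C\eps_1t$. Passing from $q\one$ to $\q$ alters $\Phi$ by a set of measure $O(\eps_1\mu(\Phi))$, so~\eqref{eq:median} gives (T2). Thus $X$ is $C\eps_1$-tame, and by reflection so is $Y$.

Now fix $r$ and $\q$. On $\mathcal D_s$, the remaining points of $\psi(A)$ avoid $K'(Y)$, and those of $\psi(B)$ avoid $K(X)$. The probability that $\mathcal D_s$ holds with $X$ and $Y$ both $C\eps_1$-tame is therefore at most
\begin{equation}\label{eq:expand}
\sum_{k,k'}\binom sk\binom{s'}{k'}\iint\mu\bigl(U_\q\setminus\psi^{-1}K'(Y)\bigr)^{s-k}\mu\bigl(V_\q\setminus\psi^{-1}K(X)\bigr)^{s'-k'},
\end{equation}
where we integrate over the original positions of the $k$ points of $X$ and the $k'$ points of $Y$.

Apply $(a-b)^{s-k}\le a^s(a-b)^{-k}e^{-sb/a}$ with $a=\mu(U_\q)$ and $b=\mu(\psi^{-1}K'(Y))$. Here $s/a=(1+O(\eps_1))\lambda$, and $b=O(\eps_1a)$ by (T1). Treat the other factor in the same way. Then~\eqref{eq:expand} is at most $\mu(U_\q)^s\mu(V_\q)^{s'}\,\Xi\,\Xi'$. Summing over the grid of thresholds by means of~\eqref{eq:gauss} yields
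\[
\P(\mathcal D_s)\le\zeta^ne^{-\delta t}+C\sum_{r\text{ active}}t^{m/2}\zeta_r^n\,\Xi\,\Xi' .
\]
By Lemma~\ref{lem:defects} and its reflection, $\ln(t^{m/2}\Xi\,\Xi')\le(\kappa_r+3\eta)(\ln t)^{d_r}$. Indeed, the factor $t^{m/2}$ matters only if $d_r=1$, and both $\Xi$ and $\Xi'$ matter only if $r=r'$. This proves the upper bound.

\section{The Lower Bound}\label{sec:lower}
We must produce the defects and also make $A$ strongly connected. The covering by boxes with a common point, used in the proof of the next lemma, is taken from~\cite{BL}.

\begin{lemma}\label{lem:strong}
Let $\Gamma$ be $U_0$ or $[0,1]^m$. Draw $N$ independent points from a density on $\Gamma$ that is at most $2/\mu(\Gamma)$ everywhere, and at least $1/(2\mu(\Gamma))$ outside a set of measure $N^{-9/10}\mu(\Gamma)$. With probability $1-o(1)$ as $N\to\infty$, uniformly over such densities, the points form a strongly connected tournament and meet every axis-parallel box in $\Gamma$ of measure at least $N^{-7/8}\mu(\Gamma)$.
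\end{lemma}

\subsection{Proof of the Lower Bound in Theorem~\ref{thm:main}}
By Lemma~\ref{lem:param}, it suffices to consider an active $r$. Put $d=d_r$, fix a small $\eta>0$, and take $\tau$ from Lemma~\ref{lem:free}.

Suppose first that $r\ge r'$. For each $R\subseteq[m]$ with $|R|=r+1$, identify $[0,1]^m$ affinely with the box $[q,q+w]^R\times[0,q]^{[m]\setminus R}$, sending the first $r+1$ coordinates to $R$. Put $W=\lambda w^{r+1}q^{m-r-1}\asymp t$. Let $\mathscr X$ be the family of unions $X=\bigcup_RX_R$, where $X_R$ is the image of a regular set $\widetilde X_R$.

A point $v\in V_0$ has at most $r'$ low coordinates. So $u\in X_R$ fails to beat $v$ exactly when the low coordinates of $v$ form an $r'$-set $R'$ disjoint from $R$, and $v\le u$ on $R\cup R'$. By~\eqref{eq:balance}, this gives $\lambda'\mu(K(X_R))=W\Sigma_d(\widetilde X_R)$. Since $K(X)=\bigcup_RK(X_R)$,
\begin{equation}\label{eq:lowdef}
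\int_{\mathscr X}e^{-\lambda'\mu(K(X))}\,\d_\lambda X\ge\exp\Bigl(\binom m{d+1}(f_d-\eta)(\ln W)^d\Bigr).
\end{equation}
If $r<r'$, put $\mathscr X=\{\varnothing\}$. Define $\mathscr Y$ by reflection.

Every point $u$ of a set in $\mathscr X$ beats every point $v$ of a set in $\mathscr Y$. Indeed, both points exist only if $r=r'$. Regularity then allows $v_j\le u_j$ only where $u_j$ is high and $v_j$ is low, which is in at most $r+1<\ell$ coordinates.

Let $\mathscr Q$ be the set of $\q\in q\one+wt^{\eta-1}\mathbb Z^m$ with $|q_j-q|\le wt^{-1/2}$ for all $j$. Then $|\mathscr Q|\ge t^{m/2-m\eta}$. For $\q\in\mathscr Q$, define $\psi,X,Y$ as in Section~\ref{sec:upper}, and let
\[
\mathcal G_\q=\mathcal D_s\cap\{X\in\mathscr X,\ Y\in\mathscr Y\}.
\]
The probability of $\mathcal G_\q$ equals~\eqref{eq:expand} with the integral taken over $\mathscr X\times\mathscr Y$. On this domain, $k$, $k'$, $\lambda'\mu(K(X))$ and $\lambda\mu(K'(Y))$ are all $O_\eta((\ln t)^d)$. The slopes of $\psi$, and the ratios $\mu(U_\q)/\mu(U_0)$ and $\mu(V_\q)/\mu(V_0)$, are $1+O(t^{-1/2})$. Hence, using~\eqref{eq:gauss},
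\begin{equation}\label{eq:G}
\P(\mathcal G_\q)\ge c\,\zeta_r^n\int_{\mathscr X}e^{-\lambda'\mu(K(X))}\,\d_\lambda X\int_{\mathscr Y}e^{-\lambda\mu(K'(Y))}\,\d_{\lambda'}Y .
\end{equation}

Condition on $\mathcal G_\q$ and on the defects. The other points of $A$ are then independent and uniform on $U_\q\setminus\psi^{-1}K'(Y)$. We claim that the following hold with conditional probability $1-o(1)$:
\begin{itemize}
\item[(i)] $A$ is strongly connected.
\item[(ii)] For each $j$, more than $t^{\eta/2}$ points of $A$ have $q_j-wt^{\eta-1}<u_j<q_j$ and have $r$ other coordinates above $q+w/2$.
\end{itemize}
For (ii), the expected number of such points is at least $ct^\eta$ by~\eqref{eq:scale}, and Chebyshev's inequality applies.

For (i), Lemma~\ref{lem:strong} applies to $\psi(A)\setminus X$, so it remains to attach the defects. A defect $u\in X_R$ is beaten by every point of $(0,\tau q)^m$. For $j\in R$, it beats every point whose $j$th coordinate lies in $(q+\tau p,1)$ and whose other coordinates lie in $((1-\tau)q,q)$, because $m-r\ge\ell$. Defects in $A$ occur only if $r\ge1$, in which case $s\asymp n$ and $p\ge n^{-1/\ell}\ge n^{-1/2}$. Thus both boxes lie in $U_0$ and are large enough to be met by the sample. This proves the claim.

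Let $\mathcal G_\q'$ be the part of $\mathcal G_\q$ on which (i) and (ii) hold. These events are disjoint. Indeed, if $\tilde\q\in\mathscr Q$ has $\tilde q_j<q_j$, then the points in (ii) lie outside $U_{\tilde\q}$, whereas $\mathcal G_{\tilde\q}$ permits only $O_\eta((\ln t)^d)$ such points. On each $\mathcal G'_\q$ the Smith set is $[s]$. Summing~\eqref{eq:G} over $\mathscr Q$, and applying~\eqref{eq:lowdef} and its reflection where they are available, gives
\[
\P(S_{m,n}=[s])\ge\zeta_r^n\exp\bigl((\kappa_r-C\eta)(\ln t)^{d_r}\bigr).
\]
This completes the proof of Theorem~\ref{thm:main}.

\subsection{Proof of Corollary~\ref{cor:main}}
The first assertion holds because $\kappa_r>0$ and $d_r\le\ell-1$. If $t=o(n)$, the active radius is $0$ or $\ell-1$, and both have $d_r=\ell-1$ and $\kappa_r=\kappa_0$. For $m=3$, we have $d_0=d_1=1$ and $\kappa_0=\kappa_1=3f_1+3/2=9/2$.

\section{Bounded Cardinalities and Hamiltonian Cycles}\label{sec:fixed}
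We prove Theorem~\ref{thm:fixed} by the rescaling used in~\cite{Sau,BL}. Take $s=t$, and let $g(A)$ be the measure of the set of points that some member of $A$ fails to beat. This set is the union of the cylinders over the projections $\pi_M\dn A$ with $|M|=\ell$, and $\P(\mathcal D_t\mid A)=(1-g(A))^{n-t}$.

Write $A=n^{-1/\ell}X$. For fixed $X$, two of the cylinders intersect in measure $O(n^{-1-1/\ell})$, so $ng(A)\to\Sigma(X)$. Also $ng(A)\ge t^{-1}\sum_{x\in X}\Pi_\ell(x)$, which provides an integrable majorant by~\eqref{eq:vol}. Since $\binom ntn^{-mt/\ell}\sim n^{-\beta t}/t!$, dominated convergence gives the formula for $\P(|S_{m,n}|=t)$.

By reflection, $\P(|S_{m,n}|=n-t)$ is $\binom nt$ times the probability that $\mathcal D_t$ holds and $B$ is strongly connected. The latter condition is independent of $A$ and has probability $1-o(1)$ by Lemma~\ref{lem:strong}. The same dominated convergence therefore gives $b_t$.

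For the last assertion, we use two bounds from~\cite{BL}. There are $C,\delta>0$ with $C\delta^\beta=1/2$ such that $\P(|S_{m,n}|=s)\le(C(t/n)^\beta)^t$ for all $t\ge1$, and $\P(|S_{m,n}|=s)\le e^{-cn}$ for $t\ge\delta n$ and large $n$. The terms with $2\le t\le\sqrt n$ sum to $O(n^{-2\beta})$. Those with $\sqrt n<t\le\delta n$ are at most $2^{-t}$, and the rest are exponentially small. Only $s=1$ and $s=n-1$ remain, and each contributes $(c_\ell+o(1))n^{-\beta}$.

\section{Proofs of Technical Lemmas}\label{sec:lemmas}

\subsection{Proofs of Lemmas~\ref{lem:extremal},~\ref{lem:param}, and~\ref{lem:local}}
The first proof uses deformations in the spirit of the compression arguments of~\cite{Har,BoL}, but it does not rely on their results.

\begin{proof}[Proof of Lemma~\ref{lem:extremal}]
A sequence of admissible pairs has a subsequence converging almost everywhere, and the lower limits of the two sequences of sets form an admissible pair. So a maximizer $(U,V)$ exists. Put
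\[
a=\alpha/\mu(U),\qquad a'=(1-\alpha)/\mu(V).
\]
No admissible perturbation can increase $a\mu(U)+a'\mu(V)$ to first order. We use induction on $k$.

\emph{Step 1: no maximizer is independent of a coordinate.} For $k=\ell$, this is immediate from admissibility. For $k>\ell$, a counterexample and the induction hypothesis would give a maximizer of the form (ball pair in dimension $k-1$)${}\times[0,1]$. Let its parameters be $r,q$, and put $h_i=\binom{k-1}ip^iq^{k-1-i}$.

Give the last coordinate the threshold $1-\eps$ and keep the radius $r$. Then $\mu(U)$ falls by $\eps h_r$ and $\mu(V)$ rises by $\eps h_{r+\ell-1}$. Alternatively, use the threshold $\eps$ and the radius $r+1$. Then $\mu(U)$ rises by $\eps h_{r+1}$ and $\mu(V)$ falls by $\eps h_{r+\ell}$. Hence $a'h_{r+\ell-1}\le ah_r$ and $ah_{r+1}\le a'h_{r+\ell}$. This gives $h_{r+1}/h_r\le h_{r+\ell}/h_{r+\ell-1}$, although the ratios $h_{i+1}/h_i$ strictly decrease.

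\emph{Step 2: binary maximizers.} Call coordinate $j$ \emph{binary} if membership in $U$ and $V$ depends on $x_j$ only through whether $x_j\ge q_j$, for some $q_j\in(0,1)$. Suppose that all coordinates are binary, and consider two of them, say $1$ and $2$. Apart from the empty set and the whole square, the fibers of $U$ in this plane are among
\[
D_1=D_2\cap D_3,\qquad D_2=\{x_1<q_1\},\qquad D_3=\{x_2<q_2\},\qquad D_4=D_2\cup D_3 .
\]
The fibers of $V$ are complements of such sets. We may replace the $D_i$ throughout by any down-sets such that $D_1\subseteq D_2,D_3\subseteq D_4$, and such that points of $D_1$ differ in both coordinates from points outside $D_4$. No Hamming distance between fibers decreases, so the pair stays admissible.

With $y_i=\mu(D_i)$, the quantities $\mu(U)$ and $a\mu(U)+a'\mu(V)$ are affine in $(y_1,\dots,y_4)$. Call their coefficients $c_i$ and $\gamma_i$, respectively. The variables $y_2,y_3$ may vary freely in $(y_1,y_4)$, so $\gamma_2=\gamma_3=0$. We may also vary $q_1,q_2$ in $D_1$ and $D_4$ alone. Therefore
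\begin{equation}\label{eq:bilinear}
\gamma_1q_1q_2+\gamma_4(q_1+q_2-q_1q_2)
\end{equation}
is stationary. If $q_1\ne q_2$, this forces $\gamma_1=\gamma_4=0$. If $c_2>0$ or $c_3>0$, we can adjust $y_2$ or $y_3$ to keep $\mu(U)$ fixed as $q_1,q_2$ vary. Then~\eqref{eq:bilinear} has an interior local maximum, which again forces $\gamma_1=\gamma_4=0$.

Suppose that all the $\gamma_i$ vanish. Then every permitted replacement with the original value of $\mu(U)$ is a maximizer. Start with all the $D_i$ empty, and let $D_4,D_3,D_2,D_1$ in turn grow to the whole square through strips $\{x_1<z\}$. At some moment $\mu(U)$ has its original value. The pair is then independent of coordinate $2$, contrary to Step~1.

Thus $q_1=q_2$ and $c_2=c_3=0$, and the same holds for every pair of coordinates. So all the thresholds agree and $U$ is symmetric in the coordinates. Hence $U=U_\q$ for some radius $r$. Admissibility gives $V\subseteq V_\q$, and maximality gives equality.

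\emph{Step 3: general maximizers.} We use a second induction, on the number of nonbinary coordinates. Suppose that coordinate $1$ is not binary, and let $U_x,V_x$ be the sections at $x_1=x$. Composing this coordinate with a nondecreasing map preserves admissibility and the binary coordinates. In this way we obtain pairs with measures $\int\mu(U_x)\,\d\nu$ and $\int\mu(V_x)\,\d\nu$ for any probability measure $\nu$ on $[0,1]$.

Adding a small atom to the uniform measure shows that $a\mu(U_x)+a'\mu(V_x)\le1$ for all $x$. The average is $1$, so equality holds on a set $I$ of full measure. No $x\in I$ has $\mu(U_x)=\mu(U)$, since $\nu=\delta_x$ would contradict Step~1. Thus $I$ splits into nonempty sets $I_1$ and $I_2$, on which $\mu(U_x)>\mu(U)$ and $\mu(U_x)<\mu(U)$, respectively. The set $I_1$ lies to the left of $I_2$.

For $x\in I_1$ and $y\in I_2$, a suitable measure on $\{x,y\}$ gives a maximizer in which coordinate $1$ is binary. By induction it is a ball pair, say with parameters $(r,q)$. Up to null sets, $U_x$ then consists of the points with at most $r\le k-2$ high coordinates, and $V_y$ of those with at least $r+\ell-1\ge1$. Either set determines $(r,q)$, so these parameters depend on neither $x$ nor $y$. The sections over $I_1$ and $I_2$ are therefore those of a single ball pair. Computing $\mu(U)$ gives $\mu(I_1)=q$, so $(U,V)$ is that ball pair up to null sets.
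\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:param}]
By reflection, assume $\alpha_*<1$. For $\alpha\le1/2$, taking $r=0$ and $\binom m\ell q^\ell=\alpha$ gives
\begin{equation}\label{eq:zetalow}
\zeta^n\ge(c\alpha^{m/\ell})^s .
\end{equation}
The bounds $F_r\le Cq^{m-r}$ and $G_r\le1-q^{\ell-r}$ give $\zeta_r^n\le(C\alpha^{(m-r)/(\ell-r)})^s$. Since $(m-r)/(\ell-r)>m/\ell$ for $r\ge1$, this proves the first assertion when $\alpha_*=0$. For $\alpha_*>0$ it follows from continuity.

Now drop the subscript from $F_r$ and $G_r$. We have
\[
F'=m\binom{m-1}rp^rq^{m-r-1}=m\mu(\Phi),\qquad -G'=m\binom{m-1}{r'}q^{r'}p^{m-r'-1}=m\mu(\Phi').
\]
The ratio $F/F'$ is a positive multiple of $q\sum_{i\le r}\binom mi(q/p)^{r-i}$, which has positive derivative. So $(\ln F)''<0$, and likewise $(\ln G)''<0$. The maximizer $q$ is thus unique, interior and continuous in $\alpha$. It satisfies $\lambda F'=-\lambda'G'$, which gives~\eqref{eq:balance} and the equality in~\eqref{eq:scale}.

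For $\alpha_*=0$ and $r=0$, this equation reads $\binom{m-1}{\ell-1}q^\ell p^{\ell-1}/G=s/s'$. As $G\le Cp^\ell$, we get $q\to0$ and the stated equivalent for $q^\ell$. The remaining orders of magnitude follow by substitution.

For~\eqref{eq:gauss}, note that $\mu(U_\q)$ and $\mu(V_\q)$ are symmetric in $\q$ and affine in each $q_j$. So the gradient of $s\ln\mu(U_\q)+s'\ln\mu(V_\q)$ vanishes at $q\one$. Its Hessian there has eigenvalue $(s(\ln F)''+s'(\ln G)'')/m$ in the direction $\one$. On $\one^\perp$ the eigenvalue is
\[
-\frac{\lambda F''+\lambda'G''}{m(m-1)}=-\frac{(\ell-1)\lambda F'}{m(m-1)pq},
\]
because $-F'/G'$ is proportional to $(q/p)^{\ell-1}$. Both eigenvalues are negative and of order $t/w^2$, and the third derivatives are $O(t/w^3)$ within distance $w/2$ of $q\one$. For $\alpha_*>0$ this follows from compactness. For $\alpha_*=0$, use $\mu(U_\q)=\prod_jq_j$ and the fact that every monomial of $1-\mu(V_\q)$ has degree at least $\ell$. Taylor's theorem finishes the proof.
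\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
By reflection, assume $s\le n/2$, and put $\rho=\alpha^{1/\ell}$. Let $U=\dn A$, let $V$ be the set of points beaten by every member of $A$, and let $g=1-\mu(V)$. The pair $(U,V)$ is admissible, $\P(\mathcal D_s\mid A)=(1-g)^{s'}$, and $\Pi_\ell\le g$ on $U$. By~\eqref{eq:vol} and~\eqref{eq:zetalow}, for a large integer constant $T$,
\[
\P(\mathcal D_s\cap\{g>T\alpha\})\le\sum_{i\ge T}\bigl(C((i+1)\alpha)^{m/\ell}\bigr)^se^{-is/2}\le\zeta^ne^{-s}.
\]
We may thus assume $g\le T\alpha$. Then $U\subseteq\rho\Omega$, where $\Omega=\{\Pi_\ell\le T\}$ has finite measure.

Fix $0<\delta<1/2$. Grid approximation gives a bounded number of sets $D^+$, one of which contains $U$ with excess measure at most $\delta'\rho^m$. Here $\delta'$ is small in terms of $\delta$. The samples assigned to $D^+$ have probability at most $\mu(D^+)^s$. If $\mu(D^+)\le c\rho^m$ for a small $c$, this is at most $\zeta^ne^{-s}$. Otherwise $\mu(D^+)\le e^\delta\mu(U)$ for all these samples, and those with $\mu(U)^s\mu(V)^{s'}\le\zeta^ne^{-3\delta s}$ contribute at most $\zeta^ne^{-2\delta s}$ to $\P(\mathcal D_s)$. Hence, outside an event of probability $\zeta^ne^{-\delta s}$, we have $\mu(U)^s\mu(V)^{s'}>\zeta^ne^{-3\delta s}$ on $\mathcal D_s$.

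It remains to consider a sequence of such pairs with $g\le T\alpha$ and
\begin{equation}\label{eq:near}
\mu(U)^s\mu(V)^{s'}\ge\zeta^ne^{-o(s)},
\end{equation}
and to show that $\lambda\mu(U_0\setminus U)+\lambda'\mu(V_0\setminus V)=o(s)$ along a subsequence, for some active $r$. If $\alpha_*>0$, a subsequential limit is a maximizer for $\alpha_*$, and Lemma~\ref{lem:extremal} applies.

Suppose that $\alpha_*=0$. Pass to a subsequence along which $g/\alpha\to\gamma$ and $U/\rho$ converges almost everywhere to its lower limit $D\subseteq\Omega$. Fix $L>0$. For each $\ell$-set $M$, take the points $v$ with $v_M\in\pi_MU\cap[0,L\rho]^M$ and all other coordinates above $L\rho$. These sets are disjoint from each other and from $V$. Applying Fatou's lemma and letting $L\to\infty$ gives the first inequality in
\begin{equation}\label{eq:LW}
\gamma\ge\sum_{|M|=\ell}\mu(\pi_MD)\ge\binom m\ell\Bigl(\prod_{|M|=\ell}\mu(\pi_MD)\Bigr)^{1/\binom m\ell}\ge\binom m\ell\mu(D)^{\ell/m}.
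\end{equation}
The last inequality is the uniform cover form of the Loomis--Whitney inequality.

Let $y=\lim q/\rho$. This number maximizes $m\ln y-\binom m\ell y^\ell$, and~\eqref{eq:near} shows that $\ln\mu(D)-\gamma$ is at least that maximum. So $\mu(D)=y^m$ and equality holds throughout~\eqref{eq:LW}.

By~\cite[Corollary~2]{EFKY}, a bounded open set for which the last inequality in~\eqref{eq:LW} is tight within a factor $1-\eps$ differs from a Cartesian product by an $O(\eps)$ proportion of its measure. Applying this to the interiors of $D\cap[0,L]^m$ shows that $D$ is a product up to a null set. It is a down-set of measure $y^m$ whose projections $\pi_MD$ have measure $y^\ell$, so it equals $[0,y]^m$ almost everywhere.

Thus $U\supseteq[0,(1-o(1))q]^m$, and $\lambda\mu(U_0\setminus U)=o(s)$. This inclusion also gives $\mu(V\setminus V_0)=o(\alpha)$. Since $\gamma=\binom m\ell y^\ell$, we have $\mu(V)=\mu(V_0)+o(\alpha)$. Hence $\lambda'\mu(V_0\setminus V)=o(s)$.
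\end{proof}

\subsection{Proof of Lemma~\ref{lem:free}}
We begin with an estimate for a single box. Let $0\le d\le\ell-1$ and $d'=\ell-1-d$. Put $\phi(x)=\Pi_{d'}(x_{d+2},\dots,x_m)$ and $\phi(X)=\max_{x\in X}\phi(x)$, with $\phi(\varnothing)=0$. If $d'=0$, let $\Omega_d=[0,1]^{d+1}\times[0,2]^{m-d-1}$. If $d'\ge1$, let $\Omega_d$ be the part of $[0,1]^{d+1}\times[0,\infty)^{m-d-1}$ on which $\phi\le2^{d'}$.

\begin{lemma}\label{lem:box}
For all $\theta,W>0$,
\[
\ln\int_{\text{antichains in }\Omega_d}e^{-\theta W\phi(X)}\,\d_WX\le C_\theta\min\{W,1/W\}.
\]
\end{lemma}

\begin{proof}
The left side is at most $W\mu(\Omega_d)$, which is finite by~\eqref{eq:vol}. So assume that $W$ is large. By grid approximation, the antichains have total mass $e^{o(W)}$. For any fixed $y_0>0$, those with $\phi(X)>y_0$ therefore contribute an exponentially small amount. This settles the case $d'=0$.

If $d'\ge1$, then $m-d-1\ge2d'$, so the set $\{\phi\le y\}$ has measure at most $Cy^2$ for $y\le1$. If $y_0$ is small in terms of $\theta$ and $y\le y_0$, the sets with $y/2<\phi(X)\le y$ contribute at most
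\[
(e^{CWy^2}-1)e^{-\theta Wy/2}\le CWy^2e^{-\theta Wy/4}.
\]
The sum over $y=2^{-i}y_0$ is $O_\theta(1/W)$. The empty set contributes $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:free}]
We pass to logarithmic coordinates, as in the study of random maxima~\cite{BDHT}, and use the standard superadditivity argument for a free energy~\cite{Rue}. For $\Gamma\subseteq(0,\infty)^{d+1}\times[0,1]^{m-d-1}$, put
\[
z(\Gamma)=\ln\int_\Gamma e^{-\theta\Sigma_d(X)}\,\d_1X\ge0 .
\]
Since $\Sigma_d$ is monotone and subadditive, disjoint regions satisfy
\[
z(\Gamma)+z(\Gamma')\le z(\Gamma\cup\Gamma')\le z(\Gamma)+\mu(\Gamma').
\]
Stretching coordinate $d+1$ shows that $\ln Z_d(W,\theta)=z(\Gamma_W)$, where $\Gamma_W=(0,1]^d\times(0,W]\times[0,1]^{m-d-1}$.

For $\Lambda\subset\mathbb R^d$, let $P(\Lambda)$ be the set of $x$ with $(-\ln x_1,\dots,-\ln x_d)\in\Lambda$. The map that multiplies $x_j$ by $e^{-y_j}$ for $j\le d$, and $x_{d+1}$ by $e^{y_1+\dots+y_d}$, preserves both measure and $\Sigma_d$. Hence $z(P(\Lambda))$ is invariant under translations of $\Lambda$. Define
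\[
\chi=\sup_{L\ge1}L^{-d}z\bigl(P([0,L)^d)\bigr)>0 .
\]

We check that $\chi<\infty$. Since $\Sigma_d(X)\ge2\mu(\dn X)$, formula~\eqref{eq:anti} reduces the integral to one over antichains, with $\theta$ replaced by $\theta-1/2$. For $\kk\in\mathbb Z^{d+1}$, put $|\kk|=\sum_jk_j$. Let $X_\kk$ be the part of $X$ with $2^{-k_j-1}<x_j\le2^{-k_j}$ for $j\le d+1$. Counting only the parts of the projections that lie over the dyadic box $\kk+\one$ gives
\[
\Sigma_d(X)\ge c\sum_\kk2^{-|\kk|}\phi(X_\kk).
\]
By Lemma~\ref{lem:box}, box $\kk$ contributes at most $C_\theta\min\{2^{|\kk|},2^{-|\kk|}\}$ to the logarithm. The sum over $k_{d+1}$ is bounded, and there are $O(L^d)$ choices of the other indices. So $\chi$ is finite.

Let $\Lambda_0$ be the simplex $\{y\ge0:\sum_jy_j<1\}$ and let $N=\ln W$. Packing $[0,N)^d\setminus N\Lambda_0$ with cubes of a fixed side shows that the value of $z(P(\cdot))$ on this set is at least $(\chi(1-1/d!)-o(1))N^d$. Superadditivity then gives $z(P(N\Lambda_0))\le(\chi/d!+o(1))N^d$. Also $\mu(\Gamma_W\setminus P(N\Lambda_0))=O(N^{d-1})$. Hence $z(\Gamma_W)\le(\chi/d!+o(1))N^d$.

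For the reverse bound, fix $\eta>0$. By monotone convergence, there are $L$ and $T$ such that the sets in $P([0,L)^d)$ with at most $T$ points, all having $x_{d+1}\le T$ and last $m-d-1$ coordinates in $[1/T,1-1/T]$, have weight at least $e^{(\chi-\eta/2)L^d}$. Each such set has $\Sigma_d\le CT$. Pack $(1-o(1))N^d/(d!L^d)$ disjoint translates of $[0,L)^d$ into
\[
\Bigl\{y:\ y_j\ge3\ln T\text{ for all }j,\ \ \sum_jy_j\le N-3\ln T\Bigr\},
\]
and take unions of the corresponding copies of these sets. The unions lie in $\Gamma_W$ and have weight at least $\exp((\chi/d!-\eta)N^d)$. After undoing the stretch, they are regular with $\tau=1/T$. Thus $f_d(\theta)=\chi/d!$, and the assertion about regular sets follows. The limit is convex in $\theta$ by H\"older's inequality, so it is continuous on $(1/2,\infty)$.

Finally, let $m=3$. Then $\Sigma_1$ is twice the area of the down-set generated in the first two coordinates. Applying~\eqref{eq:anti} in this plane gives $Z_1(W,1)=h(1)$, where, with $x_0=0$,
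\[
h(T)=\sum_{k\ge0}W^k\int_{\substack{0<x_1<\dots<x_k<T\\1>y_1>\dots>y_k>0}}\exp\Bigl(-W\sum_i(x_i-x_{i-1})y_i\Bigr)\d x\,\d y .
\]
The Laplace transform of $h$ at $\xi>0$ is
\[
\frac1\xi\exp\Bigl(\int_0^1\frac{W\,\d y}{\xi+Wy}\Bigr)=\frac1\xi+\frac W{\xi^2}.
\]
So $Z_1(W,1)=1+W$ and $f_1=1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:defects}}
Fix a small $\tau>0$. Call a high coordinate \emph{close} if it is below $q+\tau w$, and \emph{far} otherwise. Given $X$, write $E=\dn X\setminus U_0$ and $K=K(X)$. Let $E_i$ be the set of points of $E$ with exactly $r+1$ high coordinates, exactly $i$ of which are close. Let $K_i=K_i(X)$ be the set of points of $K$ with exactly $i$ close coordinates. The next lemma says that the volume gained by defects is smaller, by a constant factor, than the volume they exclude.

\begin{lemma}\label{lem:expansion}
There are $c,C>0$, independent of $\tau$, with the following property. If $\tau$ is small, $\eps$ is small in terms of $\tau$, and $X$ is $\eps$-tame, then
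\begin{align}
\lambda\mu(E_i)&\le(1-c)\lambda'\mu(K_i)+C\qquad(1\le i\le r+1),\label{eq:Ei}\\
\lambda\mu\Bigl(E\setminus\bigcup_{i=1}^{r+1}E_i\Bigr)&\le C\tau\lambda'\mu(K).\label{eq:Erest}
\end{align}
\end{lemma}

\begin{proof}
A point of $V_0$ that differs from a point of $E$ in at most $\ell-1$ coordinates lies in $K$. So replacing $\ell-1$ low coordinates of a point of $E_i$ by far values gives a point of $K_i$. Double counting yields
\[
\binom{m-r-1}{\ell-1}(p-\tau w)^{\ell-1}\mu(E_i)\le\binom{r+\ell-i}{\ell-1}q^{\ell-1}\mu(K_i).
\]
By~\eqref{eq:balance},
\begin{equation}\label{eq:count}
\lambda\mu(E_i)\le(1-\tau)^{1-\ell}\binom{r+\ell-i}{\ell-1}\binom{r+\ell-1}{\ell-1}^{-1}\lambda'\mu(K_i).
\end{equation}
For $i\ge2$, the ratio of binomial coefficients is at most $r/(r+\ell-1)\le1/2$. This proves~\eqref{eq:Ei} in that case.

For $i=1$ we need (T2). Let $\nu$ and $\nu'$ be the uniform distributions on the parts $\Phi_\tau$ and $\Phi'_\tau$ of $\Phi$ and $\Phi'$ that have no close coordinate. Consider the stationary chain $u_0,v_0,u_1,v_1,\dots$ in which $u_0$ has law $\nu$, and which alternates two steps. The first resamples $\ell-1$ randomly chosen low coordinates as far ones, and the second resamples $\ell-1$ randomly chosen far coordinates as low ones. Both $(u_0,v_0)$ and $(u_1,v_0)$ have the same law.

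One round can resample any given low coordinate, or exchange the status of any given low coordinate and any given far one. So in a bounded number $N$ of rounds, with probability bounded below, the chain resamples every coordinate and ends with any prescribed set of far coordinates. The law of $u_N$ given $u_0$ is thus at least $c_0\nu$, where $N$ and $c_0>0$ depend only on $\ell$.

Fix $j$ and a close value $x\ge q+2w/t$. Let $D\subseteq\Phi_\tau$ be the section of $E_1$ at $x_j=x$, and let $D'$ be the section of $K_1$ there, intersected with $\Phi_\tau'$. Then $\nu(D)\le3/4$ by (T2). Each of the events $u_0\in D$ and $u_1\in D$ implies $v_0\in D'$. Therefore
\[
\tfrac14c_0\nu(D)\le\P(u_0\in D,\,u_N\notin D)\le N\,\P(u_0\in D,\,u_1\notin D)\le N\bigl(\nu'(D')-\nu(D)\bigr).
\]
Also $\lambda\mu(\Phi_\tau)\le(1-\tau)^{1-\ell}\lambda'\mu(\Phi'_\tau)$. Integrate over $x$ and sum over $j$. The omitted values $x<q+2w/t$ contribute $O(1)$ by~\eqref{eq:scale}. This proves~\eqref{eq:Ei} for $i=1$.

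We turn to~\eqref{eq:Erest}. Let $u\in E$, let $R$ be a set of $r+1$ high coordinates of $u$, and let $R'$ be a set of $r'$ other coordinates. Then
\begin{equation}\label{eq:kill}
K\supseteq\{v:\ q\le v_j\le u_j\ (j\in R),\ \ v_j\le u_j\ (j\in R'),\ \ v_j\ge q\text{ otherwise}\}.
\end{equation}
Together with (T1),~\eqref{eq:balance} and~\eqref{eq:scale}, this gives
\begin{equation}\label{eq:small}
\prod_{j\in R}\frac{u_j-q}w\prod_{j\in R'}\frac{u_j}q\le C\eps .
\end{equation}

Suppose that $u$ has at least $r+1$ far coordinates, and choose $R$ among them. For small $\eps$,~\eqref{eq:small} forces $r'\ge1$, and fewer than $r'$ coordinates outside $R$ can be as large as $\tau q$. So at least $\ell$ coordinates are below $\tau q$. Replacing $\ell-1$ of these by high values gives a point of $K$. The set of such $u$ thus has measure at most $C(\tau q/p)^{\ell-1}\mu(K)$, which is acceptable by~\eqref{eq:balance}.

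Any other point of $E\setminus\bigcup_iE_i$ has $r+1+k$ high coordinates for some $k\ge1$, and at least $k+1$ of them are close. Replacing $k$ close coordinates by low values gives a point of $\bigcup_iE_i$. For each $k$, such points have measure at most $C(\tau w/q)^k\mu(\bigcup_iE_i)$. Now~\eqref{eq:count} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:defects}]
Take $\eps\le\tau$ small enough for Lemma~\ref{lem:expansion}. We first bound the weight of tame antichains.

Give each $u\notin U_0$ a type $(R,\kk)$. Here $R$ indexes its $r+1$ largest coordinates, and $\kk\in\mathbb Z_{\ge0}^R$ is defined by $p2^{-k_j-1}<u_j-q\le p2^{-k_j}$. Rescale a point of this type by mapping $u_j$ to $2^{k_j}(u_j-q)/p$ for $j\in R$, and to $u_j/q$ otherwise. List the coordinates in $R$ first.

A point of a tame set is mapped into $\Omega_r$. Indeed, if some coordinate outside $R$ exceeds $2q$, then $u_j-q\ge w$ for all $j\in R$, and~\eqref{eq:small} gives $r'\ge1$ and $\phi\le C\eps$.

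Let $X_{R,\kk}$ be the rescaled part of $X$ of type $(R,\kk)$, and put $W_\kk=\lambda p^{r+1}q^{m-r-1}2^{-|\kk|}$. In~\eqref{eq:kill}, restrict $v_j-q$ to $(p2^{-k_j-2},p2^{-k_j-1}]$ for $j\in R$. For fixed $R$, the resulting sets are disjoint for different $\kk$. Hence
\[
\lambda'\mu(K(X))\ge c\sum_{R,\kk}W_\kk\,\phi(X_{R,\kk}).
\]
Lemma~\ref{lem:box} now gives, for any $\theta>0$ and any collection $\mathscr T$ of types,
\begin{equation}\label{eq:types}
\ln\int_{\substack{\text{tame antichains}\\\text{with types in }\mathscr T}}e^{-\theta\lambda'\mu(K(X))}\,\d_{2\lambda}X\le C_\theta\sum_{(R,\kk)\in\mathscr T}\min\{W_\kk,1/W_\kk\}.
\end{equation}

If $r=0$, the sum over all types is $O(1)$. Lemma~\ref{lem:expansion} with a fixed small $\tau$ gives $\lambda\mu(E)\le(1-c)\lambda'\mu(K)+C$. So~\eqref{eq:anti} and~\eqref{eq:types} show that $\Xi=O(1)$.

Now let $r\ge1$, so that $p\asymp w$ and $W_{\mathbf 0}\asymp t$. Let $Q$ be the set of points outside $U_0$ with no far coordinate, and split $X$ into $X_1=X\cap Q$ and $X_2=X\setminus Q$. For $0<\sigma<1$,
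\[
\mu(K(X))\ge(1-\sigma)\mu(K_{r+1}(X_1))+\Bigl[(1-\sigma)\sum_{i=1}^r\mu(K_i(X_2))+\sigma\mu(K(X_2))\Bigr].
\]
Thus $\Xi\le\Xi_1\Xi_2$, where $\Xi_1$ is the integral over $X_1$ with the first term as cost, and $\Xi_2$ is the integral over tame $X_2$ with the bracket as cost. Take $\sigma=C_1\tau$ for a large constant $C_1$.

Apply~\eqref{eq:anti} to $\Xi_2$. Since $E_{r+1}\subseteq Q$, Lemma~\ref{lem:expansion} applied to $X_2$ gives
\[
\lambda\mu(E\setminus Q)\le(1-c)\lambda'\sum_{i=1}^r\mu(K_i)+C\tau\lambda'\mu(K)+C .
\]
For small $\tau$, the bracket absorbs this gain and leaves a cost of at least $\tau\lambda'\mu(K)-C$. Every point of $X_2$ has a far coordinate, so its type satisfies $\min_jk_j\le C_\tau$. The sum in~\eqref{eq:types} over these types is $O_\tau((\ln t)^{r-1})$. Hence $\ln\Xi_2\le C_\tau(\ln t)^{r-1}$.

For $\Xi_1$, partition $Q$ into sets
\[
Q_R\subseteq[q,q+\tau w)^R\times[0,q+\tau w)^{[m]\setminus R},\qquad|R|=r+1 .
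\]
Rescale each of these boxes to the unit cube, and let $\widetilde X_R$ be the image of $X_1\cap Q_R$. The rescaled intensity is $W=(1+\eps)\lambda(\tau w)^{r+1}(q+\tau w)^{m-r-1}$, and $\ln W\sim\ln t$.

For each $\ell$-set $M\supseteq R$, take the points $v$ that are close on $R$, low on $M\setminus R$ and far elsewhere, and that satisfy $v_M\in\pi_M\dn(X_1\cap Q_R)$. These sets lie in $K_{r+1}(X_1)$ and are disjoint for different $(R,M)$. Each has measure at least $(\tau w)^{r+1}q^{r'}(p-\tau w)^{\ell-1}\mu(\pi_M\dn\widetilde X_R)$. By~\eqref{eq:balance},
\[
\lambda'\mu(K_{r+1}(X_1))\ge(1-C\tau)W\sum_R\Sigma_r(\widetilde X_R),
\]
where the coordinates in $R$ are listed first. Hence $\Xi_1\le Z_r(W,1-C\tau)^{\binom m{r+1}}$, after increasing $C$. Since $f_r(\theta)$ is continuous at $\theta=1$, choosing $\tau$ small in terms of $\eta$ proves the lemma.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:strong}}
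The set $U_0$ is the union of the $\binom mr$ boxes obtained by requiring $m-r$ given coordinates to be low. Each has measure at least $c\mu(U_0)$, and all contain $[0,q)^m$, which also has measure at least $c\mu(U_0)$. Any box in $U_0$ lies in one of them. For $\Gamma=[0,1]^m$ we use a single box.

Rescale one of these boxes to the unit cube. Every subbox of original measure at least $N^{-7/8}\mu(\Gamma)$ contains a subbox of at least half its measure with corners in $N^{-2}\mathbb Z^m$. There are polynomially many of the latter, and each is missed with probability at most $\exp(-cN^{1/8})$. This proves the assertion about boxes.

By~\eqref{eq:vol} and $m/\ell\ge3/2$, with probability $1-O(N^{-1/8})$ every sample point $u$ in the rescaled box satisfies $\Pi_\ell(u)\ge N^{-3/4}$ and $\Pi_\ell(\one-u)\ge N^{-3/4}$. Assume that both events hold, and let $u$ be such a point. Choose an $\ell$-set $M$ with $\prod_{j\in M}(1-u_j)\ge N^{-3/4}$, and fix $i\in M$. There are sample points $u'$ and $u''$ with
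\begin{gather*}
u_j<u'_j<\tfrac12(1+u_j)\quad(j\in M),\qquad u'_j<\tfrac14\quad(j\notin M),\\
u''_i>u'_i,\qquad\tfrac14<u''_j<\tfrac13\quad(j\ne i),
\end{gather*}
because both boxes have volume at least $cN^{-3/4}$. Then $u$ beats $u'$, which beats $u''$, which beats every point of $(1/3,2/3)^m$.

Fix a sample point in this central cube. We have shown that it can be reached from every $u$, and by reflection it reaches every $u$. So the sample in each of the covering boxes is strongly connected. These samples share a point of $[0,q)^m$, so their union is strongly connected. \qed

\end{document}
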